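\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Optimal regularity for switching between different diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal interior regularity of the minimal solution to the optimal switching system
\[
\min\Big(-F_i(D^2u^i,Du^i,u^i,x),\ \inf_{j\neq i}(u^i-u^j+\psi^{ij})\Big)=0 .
\]
The set of modes is arbitrary, each mode has its own convex uniformly elliptic operator, and zero loops are allowed. For semiconcave switching costs satisfying the triangle inequality we prove that the gradients are log-Lipschitz. The estimate is independent of the number of modes and of the size of the costs, and the modulus is sharp.

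For finitely many modes and $C^{2,\alpha}$ costs we bound the second derivatives pointwise in terms of the loop costs. This gives exponential integrability of the Hessians and a criterion for $C^{1,1}$-regularity. If the zero loop sets are the closures of their interiors, the solution is $C^{1,1}$ at every point, but we show by a counterexample that its Hessian can still be locally unbounded.
\end{abstract}

\section{Introduction}

Let $\I$ be a finite or infinite set of modes. We study the system with interconnected obstacles
\begin{equation}\label{system}
\min\Big(-F_i[u^i],\ \inf_{j\neq i}(u^i-u^j+\psi^{ij})\Big)=0\quad\text{in }\Omega\subset\R^n,\qquad i\in\I,
\end{equation}
where $F_i[v]=F_i(D^2v,Dv,v,x)$ is uniformly elliptic and convex in the Hessian. In the basic example $F_i[v]=L^iv-f^i$, where $L^i$ generates the diffusion used in mode $i$ and $f^i$ is a running cost. The function $\psi^{ij}$ is the cost of passing from mode $i$ to mode $j$.

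A \emph{loop} is a sequence of modes $\gamma=(i_0,i_1,\dots,i_l=i_0)$, $l\geq 2$, with no other repetition. The system can have a solution only if the cost of every loop is nonnegative,
\begin{equation}\label{loop}
\ell_\gamma:=\psi^{i_0i_1}+\dots+\psi^{i_{l-1}i_l}\geq 0 .
\end{equation}
Where loop costs vanish, uniqueness can fail, and the relevant object is the minimal solution. This setting contains the obstacle problem. When all the costs vanish, it also contains the Bellman equation $\sup_iF_i[u]=0$.

For constant costs, $C^{1,1}$-estimates go back to Evans and Friedman \cite{EF79} and to Lenhart and Belbas \cite{LB83}. For variable costs there is a well developed theory of continuous viscosity solutions under the assumption $\ell_\gamma>0$, see \cite{AM23,LO21} and the references there, but much less is known about derivatives. Regularity away from the free boundaries is studied in \cite{ADPS09}. Figalli and Shahgholian \cite{FS15} prove $C^{1,1}$-regularity for two modes and nonlinear operators when the two switching regions are a positive distance apart, and they point out that the case of touching regions is much harder. That case was treated by Aleksanyan \cite{A16} for two modes with $L^1=L^2=\Delta$. She proved that the minimal solution has bounded Laplacian, and obtained $C^{2,\alpha}$-expansions at the meeting points when the zero loop set is the closure of its interior. She also found a solution with an $r^2\log r$ singularity at an isolated zero of the loop cost.

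The analysis in \cite{A16} starts from a bound on $\Delta u^i$ and the Calder\'on--Zygmund estimates. This starting point is lost when the modes have different diffusions. On the set where $u^i=u^j-\psi^{ij}$ we have $L^iu^i=L^i(u^j-\psi^{ij})$, which can be as large as the Hessian that we want to estimate. We are not aware of any $C^{1,\gamma}$-estimate for different diffusions near the zeros of a variable loop cost.

Our aim is to find the optimal regularity for the general system. The main result, Theorem \ref{main}, states that if the costs satisfy the triangle inequality and $D^2\psi^{ij}\leq K\,\Id$, then a minimal solution in $B_1$ satisfies
\begin{equation}\label{mainest}
|Du^i(x)-Du^i(y)|\leq C|x-y|\Big(\sup_j\|u^j\|_{L^\infty(B_1)}+H+K\log\frac{2}{|x-y|}\Big)
\end{equation}
in $B_{1/2}$. Here $H$ plays the role of the $C^\alpha$-norm of the running costs. The constant $C$ depends only on the dimension and on the structure constants of the operators. For finitely many modes the triangle inequality is no restriction, and \eqref{loop} suffices. The logarithm is already needed for two modes. For constant costs it disappears, and we get a $C^{1,1}$-estimate that is uniform in the costs and requires only H\"older continuous coefficients.

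For finitely many modes and $C^{2,\alpha}$ costs, Theorem \ref{finite} locates the source of the logarithm. It implies that
\begin{equation}\label{hess}
|D^2u^i(x)|\leq C\Big(1+\max_\gamma|D^2\ell_\gamma(x)|\log^+\frac1{\ell_\gamma(x)}\Big)\quad\text{a.e. in }B_{1/2},
\end{equation}
with the convention $0\cdot\infty=0$. It follows that $D^2u^i$ is always exponentially integrable, and that the solution is $C^{1,1}$ at each point where the vanishing loop costs have vanishing Hessians.

The proof of \eqref{mainest} follows the infimum, over points and modes, of a Laplacian averaged at scale $r$. We show that this infimum drops by at most $CK$, up to summable errors, when $r$ is halved. There are three steps. First, averaging the solution violates the constraints, but for suitable kernels they can be restored by a $CK$-semiconcave correction, however large the solution is. Second, minimality then gives a point and a mode at which the infimum is almost attained, and near which the solution almost solves a linear equation with constant coefficients. Third, the defect in this equation and the excess over the infimum are nonnegative functions tied by an inequality in double divergence form. The resulting growth bound lets us change the scale.

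Some ingredients come from earlier work. Mollification of solutions to convex equations is a basic tool in Krylov's error estimates \cite{K00}, and Barles and Jakobsen \cite{BJ07} combine it with a minimum over the modes of a switching system. Averaged second differences are used as subsolutions in \cite{CC95,CS11}, and resolvent averages of the Laplacian appear, for another equation, in \cite{CZZ26}. The last step of Lemma \ref{harnack} is the doubling argument of Fabes and Stroock \cite{FSt84} for adjoint solutions.

We finish with two counterexamples. The first is a localized version of the one in \cite{A16}, and shows that \eqref{mainest} is sharp. In the second, the data are smooth and the zero loop set is the closure of its interior, yet the Hessian is not locally bounded. Thus the $C^{1,1}$-regularity asserted in \cite{A16} under this assumption has to be understood pointwise.

Section 2 contains the assumptions and some known results. In Section 3 we define minimal solutions and prove their existence and H\"older continuity. The main theorems and the counterexamples are in Section 4.

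\section{Background material}

We write $|X|$ for the operator norm of a symmetric matrix, $\Delta_Av=\tr(AD^2v)$, and $\mathcal M^\pm$ for the Pucci operators with constants $0<\lambda\leq\Lambda$. Differential inequalities for continuous functions are meant in the viscosity sense. A function $\psi$ is \emph{$K$-semiconcave} if $\psi-\frac K2|x|^2$ is locally concave.

\subsection{The switching system}

Fix $0<\alpha<1$ and $H,K\geq0$. Our assumptions on the operators $F_i(X,p,z,x)$ and on the costs are the following.
\begin{itemize}
\item[(F1)] $F_i$ is convex in $X$, and for $Y\geq0$
\[
\lambda\tr Y\leq F_i(X+Y,p,z,x)-F_i(X,p,z,x)\leq\Lambda\tr Y .
\]
\item[(F2)] $F_i$ is nonincreasing in $z$, and $\Lambda$-Lipschitz in $p$ and in $z$.
\item[(F3)] $|F_i(0,0,0,x)|\leq H$ and
\[
|F_i(X,p,z,x)-F_i(X,p,z,y)|\leq|x-y|^\alpha\big(H+\Lambda(|X|+|p|+|z|)\big).
\]
\item[(S)] $\psi^{ii}=0$ and $\psi^{il}\leq\psi^{ij}+\psi^{jl}$. Each $\psi^{ij}$ is $K$-semiconcave or identically $+\infty$.
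\end{itemize}
Conditions (F1)--(F3) cover the uniformly elliptic operators $\tr(a^iD^2v)+b^i\cdot Dv-c^iv-f^i$ with $C^\alpha$ coefficients and $c^i\geq0$, and suprema of such operators. An infinite cost means that the switch is forbidden.

Suppose that there are $m<\infty$ modes, and that the costs are $K$-semiconcave and satisfy only \eqref{loop}. Replace $\psi^{ij}(x)$ by the least total cost at $x$ of a path of switches from $i$ to $j$. By \eqref{loop} it suffices to consider paths without repetitions, so the new costs satisfy (S) with constant $(m-1)K$. The set of constraints $u^j\leq u^i+\psi^{ij}$ is replaced by an equivalent one, and the minimal solutions defined below do not change.

\subsection{Semiconcave functions, Krylov--Safonov estimates}

A locally bounded infimum of $K$-semiconcave functions is $K$-semiconcave. A semiconcave function is twice differentiable a.e., and the singular part of its distributional Hessian is nonpositive.

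Let $\psi\geq-M$ be $K$-semiconcave in $B_4$, $K\leq1$, and let $\psi(x)\leq M$ at a point $x\in B_{7/2}$. Then there is a vector $p$ with
\begin{equation}\label{parab}
\psi(y)\leq q(y):=\psi(x)+p\cdot(y-x)+\tfrac K2|y-x|^2\ \text{ in }B_4,\qquad|p|\leq C(M).
\end{equation}
The bound on $p$ follows from $q\geq-M$.

For the next theorem see \cite{CC95}, and \cite{KS09} for the gradient term.

\begin{theorem}\label{KS}
Let $w\geq0$ be continuous and satisfy
\begin{equation}\label{pucci}
\mathcal M^-(D^2w)-b|Dw|\leq b
\end{equation}
in $B_{2r}$, $r\leq1$. Then $(\fint_{B_r}w^{p_0})^{1/p_0}\leq C(\inf_{B_r}w+r^2)$. Consequently, if $w$ is continuous, $|w|\leq b$, and both $w$ and $-w$ satisfy \eqref{pucci} in $B_{7/2}$, then $\|w\|_{C^\beta(B_3)}\leq C$. The constants $p_0>0$, $\beta\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,b$.
\end{theorem}

\subsection{Resolvent kernels}

Fix positive definite matrices $A_1,\dots,A_J$ whose convex hull contains all symmetric matrices with eigenvalues in $[\lambda/2,2\Lambda]$. This is possible because the latter form a compact subset of the open convex cone of positive definite matrices. The letter $A$ will always denote one of the $A_l$.

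Let $G^A_r$ be the kernel of $(1-r^2\Delta_A)^{-1}$, with Fourier transform $(1+r^2\xi\cdot A\xi)^{-1}$. It is a positive probability density with finite moments of all orders, and a decreasing function of $|A^{-1/2}x|$. Our averaged Laplacian is
\[
\Phi^A_rv:=\frac{G^A_r*v-v}{r^2}=\Delta_A(G^A_r*v).
\]
For a quadratic polynomial $q$ we have $\Phi_r^Aq=\Delta_Aq$. For $v\in C_c^\infty(\R^n)$ the Fourier transform gives the resolvent identity
\begin{equation}\label{resolvent}
\Phi^A_{2r}v=\tfrac14\Phi^A_rv+\tfrac34\,G^A_{2r}*\Phi^A_rv .
\end{equation}

Let $\eta^A_t$ be the probability density proportional to $(1+|z|)e^{-|z|}$, where $z=A^{-1/2}x/t$. It is of class $C^2$, and
\begin{equation}\label{eta}
|D^2\eta^A_t|\leq Ct^{-2}\eta^A_t .
\end{equation}
Its Fourier transform is $(1+t^2\xi\cdot A\xi)^{-\nu}$ with $\nu=(n+3)/2$. Differentiating $\big((1-s)/(1+s\mu)\big)^{\nu-1}$ in $s$, we see that $(\nu-1)\int_0^1(1-s)^{\nu-2}(1+s\mu)^{-\nu}ds=(1+\mu)^{-1}$ for $\mu\geq0$. Hence $G_r^A$ is an average of these kernels:
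\begin{equation}\label{mixture}
G^A_r=(\nu-1)\int_0^1\eta^A_{r\sqrt s}\,(1-s)^{\nu-2}\,ds .
\end{equation}

Finally, let $\Gamma$ be either $\eta^A_t$ or a convolution of at most $J$ kernels $G^{A_l}_t$. Since all moments are finite, for $t\leq 1$ and every $p$ we have
\begin{equation}\label{tail}
\int_{|y|>1/16}(1+|y|^2)\,\Gamma(y)\,dy\leq C_pt^p .
\end{equation}

\section{Existence of H\"older continuous solutions}

\subsection{Minimal solutions}

\begin{definition}\label{def}
A family $v=(v^i)_{i\in\I}$ is \emph{admissible} if $v^j\leq v^i+\psi^{ij}$ for all $i,j$. It is a \emph{supersolution} if, in addition, each $v^i$ is continuous and $F_i[v^i]\leq0$. A supersolution $u$ in $\Omega$ is a \emph{minimal solution} if every supersolution $v\leq u$ which agrees with $u$ outside a compact subset of $\Omega$ is equal to $u$.
\end{definition}

Minima and averages of admissible families are admissible, and the minimum of two supersolutions is a supersolution. A minimal solution is also minimal in every open subset. We use minimality mainly in the following form.

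\begin{lemma}\label{touch}
Let $u$ be a minimal solution in $\Omega$, and let $v$ be an admissible family whose components are continuous or identically $+\infty$. Suppose that $\bigcup_i\{v^i<u^i\}$ is nonempty and relatively compact in $\Omega$. Then there are a mode $i$, a point $x$ with $v^i(x)<u^i(x)$, and a $C^2$ function $\varphi$ touching $v^i$ from below at $x$, such that $F_i[\varphi](x)>0$.
\end{lemma}

\begin{proof}
Otherwise $\min(u,v)$ is a supersolution, contrary to minimality.
\end{proof}

\begin{lemma}\label{holder}
Let $u$ be a minimal solution in $B_4$. Assume (F1), (S) with $K\leq1$, $|u^i|\leq M$, and $|F_i(0,p,z,x)|\leq M(1+|p|+|z|)$ for all $i$. Then $\|u^i\|_{C^\beta(B_3)}\leq C$, where $\beta\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,M$.
\end{lemma}

\begin{proof}
Clearly $u^i$ satisfies \eqref{pucci}, and by Theorem \ref{KS} it suffices to show the same for $-u^i$. Let $\varphi$ touch $u^i$ strictly from above at $x_0\in B_{7/2}$. By the triangle inequality the family $v^j=\varphi-\varepsilon+\psi^{ij}$, $j\in\I$, is admissible. Since $u^j\leq u^i+\psi^{ij}$, we have $\{v^j<u^j\}\subset\{\varphi-\varepsilon<u^i\}$. So for small $\varepsilon$, Lemma \ref{touch} applies in a small ball around $x_0$, and gives a mode $j$, a point $x$ and a test function.

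We have $\psi^{ij}\geq-2M$ in $B_4$ and $\psi^{ij}(x)\leq2M+1$. The test function also touches $\varphi-\varepsilon+q$ from below at $x$, with $q$ as in \eqref{parab}. Therefore $\mathcal M^+(D^2\varphi)+M|D\varphi|+C>0$ at $x$. Finally, $x\to x_0$ as $\varepsilon\to0$.
\end{proof}

A uniformly bounded minimal solution is a viscosity solution of \eqref{system}. Indeed, suppose that $\inf_{j\neq i}(u^i-u^j+\psi^{ij})$ is positive at $x_0$. By Lemma \ref{holder} and \eqref{parab} it is bounded away from zero near $x_0$. If $\varphi$ touched $u^i$ strictly from above at $x_0$ with $F_i[\varphi](x_0)<0$, we could replace the single component $u^i$ by $\min(u^i,\varphi-\varepsilon)$ near $x_0$ and get a smaller supersolution.

\subsection{The Dirichlet problem}

\begin{proposition}\label{exist}
Let $\Omega$ be a smooth bounded domain. Assume (F1)--(F3) and (S), with costs that are uniformly bounded and uniformly Lipschitz in $\overline\Omega$. Let $g$ be a uniformly bounded admissible family of continuous functions on $\partial\Omega$. Then the class $\mathscr S$ of supersolutions $v$ with $v^i\in C(\overline\Omega)$ and $v\geq g$ on $\partial\Omega$ has a least element $u$. It is a uniformly bounded minimal solution, and $u=g$ on $\partial\Omega$.
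\end{proposition}

\begin{proof}
For $y\in\partial\Omega$ the exterior ball condition gives $b_y\in C^2(\overline\Omega)$ with $b_y(y)=0$, $b_y>0$ elsewhere, and $\mathcal M^+(D^2b_y)+\Lambda|Db_y|\leq-1$. Given $i$ and $\varepsilon>0$, the family $(g^i(y)+\varepsilon+Cb_y+\psi^{ij})_{j\in\I}$ belongs to $\mathscr S$ for large $C$. Also, for large $C$ every $v\in\mathscr S$ satisfies $v^i\geq g^i(y)-\varepsilon-Cb_y$, by comparison with a smooth strict subsolution. Hence $u^i:=\inf_{v\in\mathscr S}v^i$ attains the boundary values continuously. The choice $\varepsilon>2\sup_j\|g^j\|_{L^\infty}$ gives a bound independent of $i$.

Fix $i$. Since $\mathscr S$ is closed under finite minima, Lindel\"of's theorem gives $v_k\in\mathscr S$ with $v^i_k\downarrow u^i$. Suppose that $\varphi$ touches the upper semicontinuous function $u^i$ strictly from above at the centre of a small ball $B$, and that $\mathcal M^+(D^2\varphi)+\Lambda|D\varphi|\leq-C_0$ in $B$. For small $\varepsilon$ and large $k$ we have $v_k^i<\varphi-\varepsilon$ on $\partial B$. Replace each $v_k^j$ in $B$ by $\min(v_k^j,\varphi-\varepsilon+\psi^{ij})$. If $C_0$ is large, the new family belongs to $\mathscr S$, which contradicts the definition of $u^i$. Thus $-u^i$ satisfies \eqref{pucci} for some $b$.

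Now both $u^i$ and $-u^i$ are locally monotone limits of continuous functions satisfying \eqref{pucci}; for $-u^i$ we use inf-convolutions. The weak Harnack inequality passes to these limits, so the usual oscillation argument shows that $u^i$ is continuous. By Dini's theorem $v^i_k\to u^i$ locally uniformly, and so $F_i[u^i]\leq0$. An infimum of admissible families is admissible. Hence $u\in\mathscr S$, and minimality follows.
\end{proof}

Whenever \eqref{system} has a unique viscosity solution, it is therefore the minimal one. In the setting of \cite{A16}, the solutions of the penalized systems lie below every element of $\mathscr S$ by the maximum principle. So the minimal solution constructed there coincides with ours.

\section{Optimal regularity of the solutions}

In Sections 4.1--4.3 we work at a single small scale $0<R\leq R_0$, under the following normalization.
\begin{itemize}
\item[(N)] The functions $u^i$ are measurable on $\R^n$, and $|u^i(x)|\leq1+|x|^2$. In $B_4$ they form a minimal solution, for operators satisfying (F1) and costs satisfying (S) with $K\leq1$. There are operators $F^0_i(X)$ satisfying (F1) such that $|F_i^0(0)|\leq1$ and
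\[
|F_i(X,p,z,x)-F^0_i(X)|\leq R^N(1+|X|+|p|+|z|)\quad\text{for }x\in B_4 .
\]
\end{itemize}
Here $N=1+12/\beta$, where $\beta$ is the exponent of Lemma \ref{holder} for $M=17$. Under (N) we have $\|u^i\|_{C^\beta(B_3)}\leq C$. In these three sections $R_0$ and all constants depend only on $n,\lambda,\Lambda$, and we put
\[
\kappa:=K+R^\beta .
\]

\subsection{Two regularizations}

The first lemma restores admissibility after averaging. The essential point is that the semiconcavity constant of the correction is of order $\kappa$.

\begin{lemma}\label{corrector}
Assume (N), and let $0<r\leq R$. There are $C\kappa$-semiconcave functions $e^i$ in $B_2$ such that $|e^i|\leq C\kappa r^2$ and the family $(G^A_r*u^i+e^i)_{i\in\I}$ is admissible in $B_2$.
\end{lemma}

\begin{proof}
We first prove the statement for the kernel $\eta=\eta^A_t$, $0<t\leq R$. Define
\[
e^{ji}:=\eta*(u^j-u^i)+\psi^{ji},\qquad e_t^i:=\inf_je^{ji}.
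\]
Then $\eta*u^i+e^i_t=\inf_j(\eta*u^j+\psi^{ji})$, and this family is admissible by the triangle inequality.

Suppose that $x\in B_2$ and $e^{ji}(x)<\kappa t^2$. Then $\psi^{ji}(x)\leq C$, while $\psi^{ji}\geq u^i-u^j\geq-C$ in $B_4$. Let $q$ be the paraboloid \eqref{parab} for $\psi^{ji}$ at $x$, and let $w=u^j-u^i+q$. Since $u$ is admissible, $w\geq0$ in $B_4$. Also $|w(y)|\leq C(1+|y|^2)$ in $\R^n$, so \eqref{tail} gives $\eta*w^-(x)\leq Ct^3\leq C\kappa t^2$. Because $\eta$ is even,
\[
\eta*w(x)=e^{ji}(x)+\frac K2\int|y|^2\eta(y)\,dy .
\]
It follows that $e^{ji}(x)\geq-C\kappa t^2$ and $\eta*|w|(x)\leq C\kappa t^2$. By \eqref{eta},
\[
|D^2\eta*(u^j-u^i)(x)|\leq|D^2\eta*w(x)|+K\leq Ct^{-2}\,\eta*|w|(x)+K\leq C\kappa .
\]
Thus $e^{ji}$ is $C\kappa$-semiconcave in the open set $B_2\cap\{e^{ji}<\kappa t^2\}$. Hence $\min(e^{ji},0)$ is $C\kappa$-semiconcave in all of $B_2$, and it is bounded below by $-C\kappa t^2$. Since $e^{ii}=0$, we have $e^i_t=\inf_j\min(e^{ji},0)$, so $e_t^i$ has the same two properties.

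The functions $\eta_t^A*u^j(x)$ are continuous in $t$, uniformly in $j$, so $e^i_t(x)$ is continuous in $t$. By \eqref{mixture}, the functions $e^i=(\nu-1)\int_0^1e^i_{r\sqrt s}(1-s)^{\nu-2}ds$ are as required.
\end{proof}

The second lemma lets us compute with smooth supersolutions of the frozen equations.

\begin{lemma}\label{smooth}
Assume (N) and fix $i$. There is $\bar u\in C_c^\infty(\R^n)$ with $|\bar u|\leq C$, $\|\bar u\|_{C^2(\R^n)}\leq CR^{-N}$ and
\begin{equation}\label{sm1}
\|\bar u-u^i\|_{C^{\beta/2}(B_2)}\leq CR^3,\qquad F_i^0(D^2\bar u)\leq CR\ \text{ in }B_2 .
\end{equation}
For $r\in\{R/2,R\}$ we have $\|G^A_r*u^i\|_{C^2(B_1)}\leq CR^{-2}$ and
\begin{equation}\label{sm2}
|D^2(G^A_r*\bar u)-D^2(G^A_r*u^i)|+|\Phi^A_r\bar u-\Phi^A_ru^i|\leq CR\quad\text{in }B_1 .
\end{equation}
If $\Gamma$ is a convolution of at most $J$ kernels $G_r^{A_l}$, then
\begin{equation}\label{sm3}
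F_i^0(D^2(\Gamma*\bar u))\leq CR\quad\text{in }B_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=R^{6/\beta}$, so that $R^N\delta^{-2}=R$. In $B_{11/4}$ put
\[
u_\delta(x)=\min_{|y|\leq1/4}\big(u^i(x+y)+\delta^{-2}|y|^2\big).
\]
The minimum is attained where $|y|\leq C\delta$. So $|u_\delta-u^i|\leq C\delta^\beta$, $\|u_\delta\|_{C^\beta}\leq C$, $|Du_\delta|\leq C\delta^{-1}$, and $u_\delta$ is $2\delta^{-2}$-semiconcave. Where $u_\delta$ is twice differentiable, $(Du_\delta,D^2u_\delta)$ belongs to the subjet of $u^i$ at the minimizing point. Hence, almost everywhere,
\[
F_i^0(D^2u_\delta)\leq R^N(C\delta^{-1}+|D^2u_\delta|)\leq R^N(C\delta^{-2}-\Delta u_\delta),
\]
where the second inequality uses semiconcavity. That is, $\tilde F(D^2u_\delta)\leq CR$ a.e., for the convex nondecreasing function $\tilde F(X)=F_i^0(X)+R^N\tr X$.

Mollify $u_\delta$ at scale $\delta$. The singular part of $D^2u_\delta$ is nonpositive, so by Jensen's inequality the mollification satisfies the same inequality. Its Hessian is bounded by $C\delta^{-2}$, so we may replace $\tilde F$ by $F_i^0$. Its distance from $u^i$ in $C^{\beta/2}(B_2)$ is at most $C\delta^{\beta/2}=CR^3$, by interpolation. Multiplying by a fixed cut-off function which equals $1$ in $B_2$ and is supported in $B_{5/2}$, we obtain $\bar u$ satisfying \eqref{sm1}.

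The function $W=G_r^A*(\bar u-u^i)$ solves $W-r^2\Delta_AW=\bar u-u^i$, and $|W|\leq CR^3$ in $B_{3/2}$ by \eqref{tail}. Schauder estimates in balls of radius $r$ give \eqref{sm2}, and in the same way the bound on $G_r^A*u^i$. Finally, $F_i^0(D^2(\Gamma*\bar u))\leq\Gamma*F_i^0(D^2\bar u)$ by Jensen's inequality, so \eqref{sm3} follows from \eqref{sm1} and \eqref{tail}.
\end{proof}

\subsection{A Harnack type inequality for a pair of functions}

\begin{lemma}\label{harnack}
There are constants $T_0,d,C$ with the following property. Let $\lambda\,\Id\leq a\leq\Lambda\,\Id$ be a constant matrix, let $T\geq T_0$, and let $h,k\in C^2(\overline{B_{2T}})$ be nonnegative functions such that
\[
\Delta_ah+\Delta_Ak\leq1,\qquad\Delta_Ak\leq k,\qquad h(0)\leq1,\qquad k(0)\leq1 .
\]
Then $\fint_{B_t}h\leq C(1+t)^d$ for $0<t\leq T$.
\end{lemma}

\begin{proof}
We first consider $t\leq1$. For a positive definite matrix $b$, let $E^b_t=b^{1/2}B_t$, and let $m^b_f(t)$ be the mean of $f(b^{1/2}\,\cdot)$ over $\partial B_t$. The mean value formula reads
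\begin{equation}\label{mean}
m^b_f(t)=f(0)+\frac1n\int_0^ts\Big(\fint_{E^b_s}\Delta_bf\Big)ds .
\end{equation}
Put $g=k-\Delta_Ak\geq0$. Then
\[
m_k^A(t)+\frac1n\int_0^ts\Big(\fint_{E_s^A}g\Big)ds\leq1+\frac1n\int_0^ts\,\sup_{(0,s]}m_k^A\,ds .
\]
By Gronwall's inequality both terms on the left are bounded for $t$ in any fixed bounded range, provided $T_0$ is large enough. Next, $\Delta_ah\leq1+g$ and $E^a_s\subset E^A_{Cs}$. So \eqref{mean} gives $m^a_h(t)\leq C$ for $t\leq\lambda^{-1/2}$. Since $h,k\geq0$, we conclude that $\fint_{B_t}(h+k)\leq C$ for $t\leq1$.

For larger radii, let $\zeta=(1-|x|^2)_+^p$ with $p\geq3$. For $b\in\{a,A\}$,
\[
\Delta_b\zeta=p(1-|x|^2)_+^{p-2}\big(4(p-1)\,x\cdot bx-2(1-|x|^2)\tr b\big).
\]
Fix $p$ so large that this is nonnegative for $|x|\geq1/4$, and at least $c>0$ for $1/4\leq|x|\leq1/2$. Multiply the inequality $\Delta_ah+\Delta_Ak\leq1$ by $\zeta(x/(2t))$ and integrate by parts twice. This gives
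\[
c\int_{B_t\setminus B_{t/2}}(h+k)\leq C\int_{B_{t/2}}(h+k)+Ct^{n+2}\qquad\text{for }t\leq T,
\]
and the lemma follows by iteration.
\end{proof}

\subsection{Passing from one scale to the next}

The following proposition is the main step. There is no multiplicative constant in front of the infimum on the right hand side.

\begin{proposition}\label{step}
Under (N), for every $A\in\{A_1,\dots,A_J\}$,
\[
\inf_i\inf_{B_{3/4}}\Phi^A_{R/2}u^i\ \geq\ \inf_i\inf_{B_1}\Phi^A_Ru^i-C\kappa .
\]
\end{proposition}

\begin{proof}
Let $r=R/2$ and $U^i=G^A_r*u^i$, and let $e^i$ be given by Lemma \ref{corrector}.

\emph{Step 1: choice of a point and a mode.} The H\"older estimate and \eqref{tail} give $|U^i+e^i-u^i|\leq C_0R^\beta$ in $B_1$. Fix a smooth function $0\leq\chi\leq1$ with $\chi=0$ in $B_{3/4}$ and $\chi=1$ outside $B_{7/8}$. Put $P=(2C_0+1)R^\beta r^{-2}\chi$, so that $r^2|D^2P|\leq C\kappa$, and define
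\[
Z^i=U^i+e^i+r^2P-u^i=r^2(\Phi_r^Au^i+P)+e^i,
\]
\[
\mu=\inf_i\inf_{B_1}Z^i,\qquad\theta=\inf_i\inf_{B_1}(\Phi^A_ru^i+P).
\]
Then $|\mu|\leq C_0R^\beta$, and $Z^i\geq(C_0+1)R^\beta\geq\mu+R^3$ in $B_1\setminus B_{7/8}$. So Lemma \ref{touch} applies in $B_1$ to the admissible family
\[
v^i=U^i+e^i+r^2P-\mu-R^3 .
\]
We obtain a mode $i$, a point $x\in B_{7/8}$ with $Z^i(x)<\mu+R^3$, and a function $\varphi$ touching $v^i$ from below at $x$ with $F_i[\varphi](x)>0$. Since $|e^j|\leq C\kappa r^2$ for all $j$,
\begin{equation}\label{almost1}
\Phi_r^Au^i(x)+P(x)\leq\theta+C\kappa .
\end{equation}
The function $e^i$ is bounded and $C\kappa$-semiconcave in $B_2$, hence $C$-Lipschitz in $B_1$. Therefore $D^2\varphi(x)\leq D^2U^i(x)+C\kappa\,\Id$ and $|\varphi(x)|+|D\varphi(x)|\leq CR^{-2}$. By (F1) and (N),
\begin{equation}\label{almost2}
0<F_i[\varphi](x)\leq F_i^0(D^2U^i(x))+C\kappa+CR^{N-2}.
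\end{equation}

\emph{Step 2: two nonnegative functions.} Let $\bar u$ be given by Lemma \ref{smooth} for this mode, and let $\bar U=G_r^A*\bar u$. Let $X\mapsto\tr(aX)+b$ be a supporting affine function of $F^0_i$ at the matrix $D^2\bar U(x)$. Then $\lambda\,\Id\leq a\leq\Lambda\,\Id$, and by \eqref{almost2} and \eqref{sm2},
\begin{equation}\label{almost3}
\Delta_a\bar U(x)+b=F_i^0(D^2\bar U(x))\geq-C\kappa .
\end{equation}
With a large constant $C_1$, define
\begin{align*}
h(z)&=(\Delta_A\bar U+P)(x+rz)-\theta+C_1R,\\
k(z)&=C_1R-b-(\Delta_a\bar U)(x+rz).
\end{align*}
Let $T=1/(16r)$, so that $x+rz\in B_1$ for $|z|\leq2T$. For such $z$ we have $h\geq0$ by \eqref{sm2} and the definition of $\theta$, and $k\geq0$ by \eqref{sm3}. By \eqref{almost1}, \eqref{sm2} and \eqref{almost3}, $h(0)+k(0)\leq C\kappa$. The operators $\Delta_a$ and $\Delta_A$ commute, so
\[
\Delta_ah+\Delta_Ak=r^2(\Delta_aP)(x+rz)\leq C\kappa .
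\]
Finally, $\bar U-r^2\Delta_A\bar U=\bar u$, and so by \eqref{sm1}
\[
k-\Delta_Ak=C_1R-b-(\Delta_a\bar u)(x+rz)\geq C_1R-F_i^0(D^2\bar u(x+rz))\geq0 .
\]
Lemma \ref{harnack}, applied to $h/(C\kappa)$ and $k/(C\kappa)$, now gives
\begin{equation}\label{growth}
\fint_{B_t}h\leq C\kappa(1+t)^d\qquad\text{for }0<t\leq T .
\end{equation}

\emph{Step 3: change of scale.} The kernel $G_2^A$ is dominated by a radially decreasing integrable function with finite moments. Writing this function as a superposition of indicator functions of balls, we get $\int_{B_T}G^A_2h\leq C\kappa$ from \eqref{growth}. Since $\Delta_A\bar U=\Phi_r^A\bar u$, we have $|h|\leq CR^{-2}$ in $\R^n$. So by \eqref{tail} the integral over $\R^n\setminus B_T$ is at most $CR$. The identity \eqref{resolvent} and $P\geq0$ yield
\[
\Phi^A_R\bar u(x)\leq\theta+\frac14h(0)+\frac34\int_{\R^n}G^A_2h\leq\theta+C\kappa .
\]
By \eqref{sm2} the same bound holds for $\Phi_R^Au^i(x)$. Since $P=0$ in $B_{3/4}$, we have $\theta\leq\inf_j\inf_{B_{3/4}}\Phi_r^Au^j$, and the proof is complete.
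\end{proof}

Next we show that lower bounds for the averaged Laplacians control the solution from both sides.

\begin{proposition}\label{twosided}
Assume (N), and fix $i$ and $S\geq0$. If $\Phi^{A_l}_Ru^i\geq-S$ in $B_1$ for $l=1,\dots,J$, then there is an affine function $L$ with
\[
\sup_{B_R}|u^i-L|\leq C\big(S+|F_i^0(0)|+R\big)R^2 .
\]
\end{proposition}

\begin{proof}
Put $S'=S+|F_i^0(0)|+R$. Let $\bar u$ be as in Lemma \ref{smooth}, let $\Gamma=G_R^{A_1}*\dots*G_R^{A_J}$, and let $V=\Gamma*\bar u$. We have $\Phi_R^{A_l}\bar u\geq-CS'$ in $B_1$ and $|\Phi_R^{A_l}\bar u|\leq CR^{-2}$ in $\R^n$. The function $\Delta_{A_l}V$ is the convolution of $\Phi_R^{A_l}\bar u$ with the other $J-1$ kernels, and
\[
V-\bar u=R^2\sum_{l=1}^JG_R^{A_1}*\dots*G_R^{A_{l-1}}*\Phi^{A_l}_R\bar u .
\]
Hence, by \eqref{tail},
\begin{equation}\label{V}
\Delta_{A_l}V\geq-CS'\quad\text{and}\quad\bar u\leq V+CS'R^2\qquad\text{in }B_{1/2}.
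\end{equation}

Let $a$ be a subgradient of $F_i^0$ at $0$. By \eqref{sm1} and \eqref{sm3}, $\Delta_a\bar u\leq CS'$ and $\Delta_aV\leq CS'$ in $B_1$. If $|Y|\leq\lambda/2$, then $a+Y$ is a convex combination of the $A_l$. So $\tr(YD^2V)=\Delta_{a+Y}V-\Delta_aV\geq-CS'$ for all such $Y$, which means that $|D^2V|\leq CS'$ in $B_{1/2}$.

Let $L$ be the tangent plane of $V$ at $0$. By \eqref{V}, $\bar u-L\leq CS'(R^2+|x|^2)$ in $B_{1/2}$, and this gives the upper bound. Since $\Gamma$ is even, $\int\Gamma(\bar u-L)=V(0)-L(0)=0$. Using \eqref{tail} again, we get
\[
\int\Gamma|\bar u-L|=2\int\Gamma(\bar u-L)^+\leq CS'R^2 .
\]
We have $\Gamma\geq cR^{-n}$ in $B_{(1+\sqrt\Lambda)R}$. For $x\in B_R$, the bound $\Delta_a\bar u\leq CS'$ and \eqref{mean} therefore give
\[
(\bar u-L)(x)\geq\fint_{x+E^a_R}(\bar u-L)-CS'R^2\geq-CS'R^2 .
\]
By \eqref{sm1} we may replace $\bar u$ by $u^i$.
\end{proof}

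\subsection{The log-Lipschitz estimate}

We now iterate. From here on the constants may also depend on $\alpha$. Set
\[
\tau=\frac{\alpha}{4N},\qquad\sigma=\frac{\tau\beta}2,\qquad r_k=2^{-k},\qquad R_k=r_k^\tau,\qquad\rho_k=r_k^{1-\tau}.
\]
Then $r_k=\rho_kR_k$, $\rho_{k+1}\leq\frac34\rho_k$, and $4\rho_k<1/4$ for $k\geq6$. Given a minimal solution in $B_1$, we extend its components by zero, and for $x_0\in B_{1/2}$ we put
\[
\omega(x_0,r)=r^{-2}\sup_i\ \inf_{L\text{ affine}}\ \sup_{B_r(x_0)}|u^i-L| .
\]

Subtracting functions $q^i$ from $u^i$ changes the costs into $\psi^{ij}+q^i-q^j$, and preserves the triangle inequality. For use in Section 4.5, we allow such a change at each scale.

\begin{proposition}\label{iteration}
Assume (F1)--(F3) in $B_1$ with $H\leq1$. Let $u$ be a supersolution with $|u^i|\leq1$, and let $x_0\in B_{1/2}$. Suppose that for each $k\geq6$ there are costs $\psi_k^{ij}$, a number $0\leq K_k\leq1$ and symmetric matrices $Q_k^i$ such that
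\begin{enumerate}
\item[i)] $u$ is a minimal solution in $B_{4\rho_k}(x_0)$ for the costs $\psi^{ij}_k$;
\item[ii)] the costs $\psi_k^{ij}+\frac12x\cdot(Q^i_k-Q^j_k)x$ satisfy (S) in this ball with constant $K_k$;
\item[iii)] $|Q^i_k|\leq1$ and $\sum_k\sup_i|Q^i_{k+1}-Q^i_k|\leq1$.
\end{enumerate}
Then $\omega(x_0,r_k)\leq C\big(1+\sum_{6\leq l\leq k}K_l\big)$ for all $k\geq0$, where $C=C(n,\lambda,\Lambda,\alpha)$.
\end{proposition}

\begin{proof}
We translate $x_0$ to the origin and drop it from the notation. Let $k_0\geq6$ be a large integer, to be chosen, and let $M_0=4^{k_0}$. Until the last line, the constants do not depend on $k_0$. We prove by induction the weaker bound
\begin{equation}\label{weak}
\omega(r_l)\leq M_0r_l^{-\sigma},
\end{equation}
and obtain the proposition along the way. For $0\leq l<k_0$ we trivially have $\omega(r_l)\leq M_0$. For $k\geq k_0$ define
\[
S_k=\sup_{i,A}\ \sup_{B_{\rho_k}}\big(\tr(AQ_k^i)-\Phi^A_{r_k}u^i\big)^+ ,
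\]
and note that $S_{k_0}\leq CM_0$.

Let $k\geq k_0$, and assume \eqref{weak} for all $l<k$. Write $\rho=\rho_k$ and $R=R_k$. If $k_0$ is large, then $\rho\geq r_{k-1}$ and $R\leq R_0$. Let $L^i$ be a best affine approximation of $u^i$ in the smallest ball $B_{r_l}$ containing $B_\rho$. Comparing best approximations in successive dyadic balls, we get from \eqref{weak}
\[
|L^i(0)|+|DL^i|\leq CM_0,\qquad|u^i-L^i|\leq CM_0(\rho+|x|)^{2-\sigma}\quad\text{in }\R^n .
\]
Put $q^i=L^i+\frac12x\cdot Q_k^ix$ and $T=C_1M_0\rho^{-\sigma}$, and consider the rescalings
\[
\tilde u^i(y)=\frac{(u^i-q^i)(\rho y)}{T\rho^2}.
\]
They form a minimal solution in $B_4$ for costs satisfying (S) with constant $K_k/T$, and for the operators
\[
\tilde F_i(X,p,z,y)=T^{-1}F_i\big(TX+Q^i_k,\ T\rho p+Dq^i(\rho y),\ T\rho^2z+q^i(\rho y),\ \rho y\big).
\]
Let $F_i^0(X)=\tilde F_i(X,0,0,0)$. By (F1)--(F3), $T|F_i^0(0)|\leq CM_0$, and for $y\in B_4$
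\[
|\tilde F_i(X,p,z,y)-F_i^0(X)|\leq C\rho^\alpha(1+|X|+|p|+|z|).
\]
Fix $C_1$ so large that $|\tilde u^i|\leq1+|y|^2$ and $|F_i^0(0)|\leq1$. Since $\rho^\alpha\leq r_k^{3\alpha/4}$ and $R^N=r_k^{\alpha/4}$, condition (N) holds if $k_0$ is large.

We have $T\,\Phi_s^A\tilde u^i(y)=\Phi^A_{\rho s}u^i(\rho y)-\tr(AQ^i_k)$ for all $s>0$, and $TR^\beta\leq C_1M_0r_k^\sigma$. Propositions \ref{step} and \ref{twosided} therefore give
\begin{align*}
S_{k+1}&\leq S_k+C\Big(K_k+M_0r_k^\sigma+\sup_i|Q^i_{k+1}-Q^i_k|\Big),\\
\omega(r_k)&\leq C(S_k+M_0).
\end{align*}
The first inequality also holds at all the previous steps. Summing, we get
\begin{equation}\label{strong}
\omega(r_k)\leq C_2\Big(M_0+\sum_{k_0\leq l<k}K_l\Big)\leq C_2M_0(1+k).
\end{equation}
Choose $k_0$ so that, in addition, $C_2(1+k)\leq2^{\sigma k}$ for all $k\geq k_0$. Then \eqref{weak} holds for $l=k$, and the induction is complete. Since $k_0$ depends only on $n,\lambda,\Lambda,\alpha$, the first inequality in \eqref{strong} proves the proposition.
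\end{proof}

\begin{theorem}\label{main}
Let $\I$ be any set of modes, and assume (F1)--(F3) and (S) in $B_1$. Let $u$ be a minimal solution in $B_1$ with $M=\sup_j\|u^j\|_{L^\infty(B_1)}<\infty$. Then every $u^i$ is differentiable in $B_{1/2}$, and
\[
|Du^i(x)-Du^i(y)|\leq C|x-y|\Big(M+H+K\log\frac2{|x-y|}\Big)\qquad\text{for }x,y\in B_{1/2}.
\]
Moreover, $|Du^i|\leq C(M+H+K)$ in $B_{1/2}$. The constant $C$ depends only on $n,\lambda,\Lambda,\alpha$.
\end{theorem}

\begin{proof}
Divide the solution and the costs by $M+H+K$, and rescale the operators accordingly; this does not change $\lambda,\Lambda,\alpha$. Apply Proposition \ref{iteration} with $\psi_k=\psi$ and $Q^i_k=0$. In the original normalization, for every $x\in B_{1/2}$ we get
\[
\omega(x,r_k)\leq C\big(M+H+K(1+k)\big).
\]
The slopes of best affine approximations of $u^i$ in $B_{r_k}(x)$ and $B_{r_{k+1}}(x)$ differ by at most $Cr_k\,\omega(x,r_k)$. Summing over $k$, we find that $u^i$ is differentiable at $x$, that the gradient bound holds, and that
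\begin{equation}\label{taylor}
\sup_{y\in B_{r_k}(x)}|u^i(y)-u^i(x)-Du^i(x)\cdot(y-x)|\leq Cr_k^2\sum_{l\geq0}2^{-l}\omega(x,r_{k+l}).
\end{equation}
The right hand side is at most $Cr_k^2(M+H+K(1+k))$. If $|x-y|\leq1/2$, we compare the tangent planes at $x$ and $y$ in the ball $B_{|x-y|}(x)$ and obtain the estimate. Otherwise it follows from the gradient bound.
\end{proof}

\subsection{Second derivatives and zero loops}

In this section $\I=\{1,\dots,m\}$, the operators satisfy (F1)--(F3), and the costs $\psi^{ij}\in C^{2,\alpha}(\overline{B_1})$ satisfy only the nonnegative loop condition \eqref{loop}. Let $u$ be a bounded minimal solution in $B_1$. The constants may depend on $n,\lambda,\Lambda,\alpha,m,H$, $\max_i\|u^i\|_{L^\infty}$ and $\max_{i,j}\|\psi^{ij}\|_{C^{2,\alpha}}$. For $r\geq0$ define
\[
\Theta(x,r)=\max_\gamma\,|D^2\ell_\gamma(x)|\,\log^+\frac1{r+\ell_\gamma(x)},
\]
where the maximum is over all loops and $0\cdot\infty=0$.

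\begin{theorem}\label{finite}
For every $x_0\in B_{1/2}$ and $0<r\leq1/2$,
\[
\sup_{x\in B_r(x_0)}|u^i(x)-u^i(x_0)-Du^i(x_0)\cdot(x-x_0)|\leq Cr^2\big(1+\Theta(x_0,r)\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: removing the inactive switches.} For $k\geq6$, let $\mathcal E_k$ be the directed graph on $\I$ whose edges are the pairs $(i,j)$, $i\neq j$, such that $u^i-u^j+\psi^{ij}$ vanishes somewhere in $\overline{B_{4\rho_k}(x_0)}$. The graphs decrease with $k$, so they change at most $m^2$ times. Let $\psi_k^{ij}(x)$ be the least total cost at $x$ of a path from $i$ to $j$ in $\mathcal E_k$. We put $\psi_k^{ii}=0$, and $\psi_k^{ij}=+\infty$ if there is no such path. By \eqref{loop} it suffices to consider paths without repetitions, and the triangle inequality holds.

We claim that $u$ is a minimal solution in $B_{4\rho_k}(x_0)$ for these costs. Let $v\leq u$ be a supersolution for $\psi_k$ which agrees with $u$ outside a compact subset, and suppose that $s=\max_i\max(u^i-v^i)>0$. By (F2), for $0<\varepsilon<s$ the family $\min(u,v+s-\varepsilon)$ is another such supersolution. Its distance from $u$ is $\varepsilon$. So for small $\varepsilon$ it also satisfies the constraints that correspond to pairs outside $\mathcal E_k$, which contradicts the minimality of $u$.

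\emph{Step 2: choice of the matrices.} We use potentials on the graph, as in shortest path problems. Let $X^{ij}=D^2\psi^{ij}(x_0)$, and let $\delta_k$ be the maximum of $|D^2\ell_\gamma(x_0)|$ over the loops in $\mathcal E_k$, with $\delta_k=0$ if there are none. In each strongly connected component of $\mathcal E_k$ choose a root. For each mode $i$, choose a path without repetitions from $i$ to the root of its component, and let $Y^i$ be the sum of the matrices $X$ along it. Let $n_i$ be the number of modes reachable from $i$, including $i$. Put
\[
Q^i_k=-Y^i-C_3n_i\,\Id .
\]
We make the same choices whenever the graph is the same. Then the $Q_k^i$ are bounded, and have bounded total variation in $k$.

Let $(i,j)$ be an edge inside a component. Then $n_i=n_j$ and $X^{ij}+Q^i_k-Q^j_k=(X^{ij}+Y^j)-Y^i$. Adding to both terms a path from the root to $i$, we see that this is the difference of the sums of $X$ along two closed paths of length at most $2m$. Each of these paths splits into at most $m$ loops of $\mathcal E_k$. So $|X^{ij}+Q^i_k-Q^j_k|\leq2m\delta_k$. If the edge $(i,j)$ joins different components, then $n_i\geq n_j+1$, and $X^{ij}+Q^i_k-Q^j_k\leq0$ for large $C_3$. Thus for every edge
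\[
D^2\psi^{ij}+Q^i_k-Q^j_k\leq C(\delta_k+\rho_k^\alpha)\,\Id\quad\text{in }B_{4\rho_k}(x_0).
\]
Summing along paths and taking minima, we obtain condition ii) of Proposition \ref{iteration} with $K_k=C(\delta_k+\rho_k^\alpha)$. After division by a large constant the proposition applies, and gives
\[
\omega(x_0,r_k)\leq C\Big(1+\sum_{6\leq l\leq k}\delta_l\Big).
\]

\emph{Step 3: counting the scales.} Let $\gamma$ be a loop in $\mathcal E_l$, $l\leq k$. Its cost is the sum of the functions $u^i-u^j+\psi^{ij}$ over its edges. Each of them vanishes somewhere in $\overline{B_{4\rho_l}(x_0)}$, and is $C$-Lipschitz in $B_{3/4}$ by Theorem \ref{main}, Section 2.1 and a covering argument. Hence $r_k+\ell_\gamma(x_0)\leq C\rho_l\leq C2^{-l/2}$, that is,
\[
l\leq C+C\log^+\frac1{r_k+\ell_\gamma(x_0)} .
\]
There are finitely many loops, so $\omega(x_0,r_k)\leq C(1+\Theta(x_0,r_k))$. Since $\Theta(x_0,r/2)\leq\Theta(x_0,r)+C$, the theorem follows from \eqref{taylor}.
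\end{proof}

We say that $u$ is $C^{1,1}$ \emph{at} $x_0$ if each component differs from its tangent plane at $x_0$ by $O(|x-x_0|^2)$.

\begin{corollary}\label{cor}
Under the assumptions of this section the following hold.
\begin{enumerate}
\item[i)] $u^i\in W^{2,p}(B_{1/2})$ for all $p<\infty$, the estimate \eqref{hess} holds, and
\[
\int_{B_{1/2}}\exp\big(c|D^2u^i|\big)\,dx\leq C\qquad\text{for some }c>0.
\]
\item[ii)] $u$ is $C^{1,1}$ at every point $x_0\in B_{1/2}$ such that $D^2\ell_\gamma(x_0)=0$ for all loops with $\ell_\gamma(x_0)=0$. All points have this property if each set $\{\ell_\gamma=0\}$ is the closure of its interior.
\item[iii)] If $\Theta(\cdot,0)$ is bounded in $B_{1/2}$, then $u^i\in C^{1,1}(B_{1/2})$. This is the case if the costs are real analytic and $D^2\ell_\gamma=0$ on $\{\ell_\gamma=0\}$ for every loop.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a loop and write $\ell=\ell_\gamma$. For dyadic numbers $s\leq C$, let $E_s=B_{1/2}\cap\{s\leq|D^2\ell|<2s\}$. Cover $E_s$ by $C\varrho^{-n}$ balls of radius $\varrho=cs^{1/\alpha}$ with centres in $E_s$. In each ball there is a fixed direction $e$ with $|\partial_{ee}\ell|\geq s/2$. On every chord parallel to $e$, the set $\{0\leq\ell\leq\delta\}$ then has length at most $C\sqrt{\delta/s}$. Therefore $|E_s\cap\{\ell\leq\delta\}|\leq C\varrho^{-1}\sqrt{\delta/s}$. Taking $\delta=e^{-t/(2s)}$, we get for $t\geq1$
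\[
\big|B_{1/2}\cap\{\Theta(\cdot,0)>t\}\big|\leq C\sum_ss^{-1/\alpha-1/2}e^{-t/(4s)}\leq Ce^{-ct}.
\]
By Theorem \ref{finite}, the second difference quotients of $u^i$ centred at $x$ are bounded by $C(1+\Theta(x,0))$. This proves i) and the first part of iii).

In ii) we have $\Theta(x_0,0)<\infty$, so Theorem \ref{finite} applies directly. For the last claim in ii), note that $D^2\ell_\gamma$ vanishes on the closure of the interior of $\{\ell_\gamma=0\}$.

For analytic costs we use the \L ojasiewicz inequality \cite{BM88}: if $f,g$ are real analytic and $g=0$ on $\{f=0\}$, then on each compact set $|g|\leq C|f|^\theta$ for some $\theta>0$. Applied to $\ell_\gamma$ and the entries of $D^2\ell_\gamma$, it shows that $\Theta(\cdot,0)$ is bounded.
\end{proof}

\subsection{Two counterexamples}

We take $n=2$, two modes, and
\[
F_1[v]=\Delta v-f,\qquad F_2[v]=\Delta v,\qquad\psi^{12}=0,\qquad\psi^{21}=\ell\geq0,
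\]
with smooth $f$ and $\ell$. This is the setting of \cite{A16}. A minimal solution is locally in $W^{2,p}$, and $w=u^1-u^2$ satisfies $0\leq w\leq\ell$. We have $\Delta u^1\leq f$, with equality in $\{w>0\}$, and $\Delta u^2\leq0$, with equality in $\{w<\ell\}$. Hence
\begin{equation}\label{double}
\Delta w\geq f\ \text{ in }\{w>0\},\qquad\Delta w\leq f\ \text{ in }\{w<\ell\}.
\end{equation}

We first localize the example of \cite{A16} to the square $\Sigma=(-1,1)^2$. Let $0\leq\vartheta\leq1$ be a smooth function on $\R$ which equals $1$ on $[-\frac12,\frac12]$, is positive exactly on $(-1,1)$, and is convex near $\pm1$. Then $\vartheta''\geq-C\vartheta$. Put $\zeta(x)=\vartheta(x_1)\vartheta(x_2)$, and for $0\leq\varepsilon<1$ let
\[
\ell_\varepsilon=\zeta\big(\tfrac12|x|^2+\varepsilon\big),\qquad w_0=\tfrac12\zeta\big((x_1^-)^2+(x_2^-)^2\big),\qquad p_j=\Delta\big(\tfrac12\zeta x_j^2\big).
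\]
In the open quadrants $V_1,\dots,V_4$, the Laplacian of $w_0\in C^{1,1}$ equals $0$, $p_1$, $p_1+p_2$ and $p_2$, respectively. For small $|x_1|$ we have $p_1=\vartheta(x_2)+\frac12x_1^2\vartheta''(x_2)\geq0$. Similarly $p_2\geq0$ for small $|x_2|$.

There is a smooth function $f_0$, supported in $\overline\Sigma$ and equal to $1$ near the origin, such that
\[
f_0\geq0\text{ in }V_1,\quad f_0=p_1\text{ in }V_2,\quad f_0\leq p_1+p_2\text{ in }V_3,\quad f_0=p_2\text{ in }V_4 .
\]
Indeed, these conditions are satisfied by $1$ near the origin, by $p_1$ near $\overline{V_2}\setminus\{0\}$, by $p_2$ near $\overline{V_4}\setminus\{0\}$, by $0$ in $V_1$, and by $p_1+p_2$ in $V_3$. They are convex conditions, so a partition of unity gives $f_0$. By construction, $w_0$ satisfies \eqref{double} for the data $(f_0,\ell_0)$.

\begin{example}\label{ex1}
Let $u$ be any minimal solution in a neighbourhood of $\overline\Sigma$ for the data $(f_0,\ell_\varepsilon)$. If $\varepsilon=0$, then $u^1+\frac1{2\pi}x_1x_2\log|x|$ is $C^{1,1}$ near the origin, so the logarithms in Theorems \ref{main} and \ref{finite} cannot be improved. If $\varepsilon>0$, then $\|D^2u^1\|_{L^\infty(\Sigma)}\geq\mathcal N(\varepsilon)$, where $\mathcal N(\varepsilon)$ does not depend on $u$ and tends to infinity as $\varepsilon\to0$.
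\end{example}

\begin{proof}
Both $w$ and $w_0$ vanish on $\partial\Sigma$. Where $w_0>w$ we have $w_0>0$ and $w<\ell_\varepsilon$, so $w_0-w$ is subharmonic there by \eqref{double}. Where $w>w_0+\varepsilon$ we have $w>0$ and $w_0<\ell_0$, so $w-w_0$ is subharmonic there. The maximum principle gives $w_0\leq w\leq w_0+\varepsilon$ in $\Sigma$.

Let $B$ be a disc around the origin in which $\zeta=f_0=1$. In $B\setminus\overline{V_1}$ we have $w>0$, so $\Delta u^1=1$. In $B\cap V_1$ we have $0\leq w\leq\varepsilon<\ell_\varepsilon$, so $\Delta u^2=0$ and $\Delta u^1=\Delta w$. For $\varepsilon=0$ it follows that $u^1$ solves
\begin{equation}\label{quadrant}
\Delta v=1-\chi_{V_1}\quad\text{in }B .
\end{equation}
Let $v$ be any solution of \eqref{quadrant}, and let $\phi$ be the polar angle. The Laplacian of $v+\frac1{2\pi}x_1x_2\log|x|$ is $1-\chi_{V_1}+\frac1\pi\sin2\phi$. This bounded function of $\phi$ is orthogonal to $\cos2\phi$ and $\sin2\phi$, so it equals $g''+4g=\Delta(|x|^2g(\phi))$ for some periodic $g\in C^{1,1}$. Hence $v+\frac1{2\pi}x_1x_2\log|x|$ is locally $C^{1,1}$ in $B$. This proves the first claim, and shows that \eqref{quadrant} has no $C^{1,1}$ solution.

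If the second claim failed, there would be solutions with $\varepsilon\to0$ and $D^2u^1$ uniformly bounded in $B$. After subtracting affine functions, a subsequence would converge to a $C^{1,1}$ solution of \eqref{quadrant}, which is impossible.
\end{proof}

\begin{example}
There are $f,\ell\in C^\infty(\R^2)$, $\ell\geq0$, such that the zero loop set $\{\ell=0\}$ is the closure of its interior, and every minimal solution in $B_1$ has an unbounded Hessian in every neighbourhood of the origin.
\end{example}

\begin{proof}
For $k\geq2$ let $y_k=(2^{-k},0)$, $d_k=2^{-k-3}$ and $c_k=e^{-k^2}$. Choose $\varepsilon_k\in(0,1)$ with $c_k\,\mathcal N(\varepsilon_k)\geq k$, and put
\[
f(x)=\sum_kc_k\,f_0\Big(\frac{x-y_k}{d_k}\Big),\qquad\ell(x)=\sum_kc_kd_k^2\,\ell_{\varepsilon_k}\Big(\frac{x-y_k}{d_k}\Big).
\]
Both series converge in $C^\infty$. The squares $\Sigma_k=y_k+d_k\Sigma$ have disjoint closures, and $\{\ell=0\}=\R^2\setminus\bigcup_k\Sigma_k$ is the closure of its interior. Minimal solutions in $B_1$ exist by Proposition \ref{exist}. If $u$ is one of them, then $u(y_k+d_k\,\cdot)/(c_kd_k^2)$ is a minimal solution near $\overline\Sigma$ for the data $(f_0,\ell_{\varepsilon_k})$. By Example \ref{ex1}, $\|D^2u^1\|_{L^\infty(\Sigma_k)}\geq k$.
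\end{proof}

This example does not affect the expansions at meeting points proved in \cite{A16}. By Corollary \ref{cor} ii) its solutions are $C^{1,1}$ at every point. The uniform bound is lost at points where the loop cost is positive but very small compared with its Hessian, in accordance with \eqref{hess}.

\end{document}
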